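# Cubic graphs of large girth have domination number at most 0.276n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex cubic graph of sufficiently large girth has a dominating set of size at most $0.276n$ and an independent dominating set of size at most $0.2774n$. The same bounds hold asymptotically almost surely for random cubic graphs. The best previous constant for all four statements was $0.27942$. The proof analyses a new local algorithm. Its numerical part consists of explicit polynomial inequalities and integrals that can be checked by hand.

## 1. Introduction

Let $\gamma(G)$ and $i(G)$ be the minimum sizes of a dominating set and of an independent dominating set of $G$. Every $n$-vertex cubic graph satisfies $n/4\le\gamma(G)\le i(G)$.

Improving on Löwenstein and Rautenbach [7] and Rautenbach and Reed [9], Král', Škoda and Volec [6] proved that a cubic graph of girth at least $g$ has
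$$\gamma(G)\le 0.299871n+O(n/g).$$
Duckworth and Wormald [4] showed that a random cubic graph asymptotically almost surely (a.a.s.) has $i(G)\le0.27942n$. Hoppen and Wormald [5] transferred this bound to all cubic graphs of sufficiently large girth, superseding [6]. To our knowledge, $0.27942$ has remained the best constant for both $\gamma$ and $i$, in both settings.

Molloy and Reed [8] proved that a random cubic graph a.a.s. has $\gamma(G)\ge0.2636n$, so no constant below $0.2636$ is possible for large girth. For small girth, Cheng, Shen and Zhang [1] recently proved that girth six forces $\gamma(G)\le n/3$.

**Theorem 1.** *There is a $g_0$ such that every $n$-vertex cubic graph $G$ of girth at least $g_0$ satisfies*
$$\gamma(G)\le 0.276\,n\qquad\text{and}\qquad i(G)\le0.2774\,n .$$
*Both inequalities also hold a.a.s. for a uniformly random cubic graph.*

In particular, $\gamma(G)\le0.276n+O(n/g)$ for every cubic graph of girth at least $g$. We do not estimate $g_0$.

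Our algorithm differs from the greedy algorithm of [4] in two ways.

1. It keeps track of the paths of degree-two vertices in the unprocessed graph. When it has a free choice, it prefers to break a path with $2 \pmod 3$ inner vertices.
2. When the cascades of forced moves become critical, it stops deleting dominated vertices at once. It stores them and releases them gradually. This keeps the cascades subcritical until the end.

Several ingredients come from earlier work. The three signals below correspond to the three states in the tree algorithm of Cockayne, Goodman and Hedetniemi [2]. Path lengths modulo 3 are central in Reed's work [10]. Csóka [3] used contractions to improve local algorithms for independent sets. The analysis by small rounds and differential equations, and the transfer from random graphs to large girth, follow Wormald [11] and Hoppen and Wormald [5]. We prove the versions we need.

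## 2. The algorithm

### 2.1 Objects and rules

The algorithm builds a set $D$. The unprocessed part of the graph consists of three kinds of *objects*.

* A **node** is a vertex with some *ports*, its unprocessed edge incidences. Its type is $\mathsf A$ (untouched, three ports), $\mathsf W$ (waiting to be dominated, two ports) or $\mathsf S$ (already dominated, two ports).
* A **link** is a path joining two ports. It has two *ends*. Its type, or *label*, is its number of inner vertices modulo 3.
* A **signal** is a message sent along an edge and not yet received. It has one end. Its type is $\mathsf U$ (the sender is undominated), $\mathsf C$ (the sender was chosen for $D$) or $\mathsf F$ (free of any obligation).

Every port is attached to exactly one end. Initially all vertices are $\mathsf A$-nodes and all edges are links without inner vertices.

A node loses a port when it receives or sends a signal through it. It reacts to a signal as follows, sending through its remaining ports.

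| | receives $\mathsf U$ | receives $\mathsf C$ | receives $\mathsf F$ |
|---|---|---|---|
| $\mathsf A$ | joins $D$, sends $\mathsf C,\mathsf C$ | becomes $\mathsf S$ | becomes $\mathsf W$ |
| $\mathsf W$ | joins $D$, sends $\mathsf C$ | sends $\mathsf F$ | sends $\mathsf U$ |
| $\mathsf S$ | joins $D$, sends $\mathsf C$ | sends $\mathsf F$ | sends $\mathsf F$ |

This is the *basic version*. The *independent version* changes one entry: when an $\mathsf S$-node receives $\mathsf U$, the sender joins $D$ instead, and the $\mathsf S$-node sends $\mathsf F$.

Inner vertices of links react immediately, following row $\mathsf W$. Thus a signal sent into a link of label $j$ uses up the link and emerges at the far end, advanced $j$ places in the cycle
$$\mathsf U\to\mathsf C\to\mathsf F\to\mathsf U .$$

There are four further operations.

* **Releasing** an $\mathsf S$-node makes it send $\mathsf F$ through both ports.
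* **Suppressing** a $\mathsf W$-node joins it and its two links, of labels $j$ and $j'$, into one link of label $j+j'+1$.
* **Cutting** a link of label 1 or 2 means orienting it randomly and sending $\mathsf F$ in both directions along its second edge. The link is replaced by signals $\mathsf U,\mathsf F$ if its label is 1, and by $\mathsf U,\mathsf U$ if its label is 2.
* **Discarding** a node or signal means dropping it. To discard a link, send $\mathsf F$ through it from a random end and drop the signal that emerges. Each discarded object counts as one *fault*.

### 2.2 Steps and schedules

A *step* is in either *contracting* or *storing* mode. It has three parts.

1. The following choices are made independently, with prescribed probabilities depending only on the type of the object. In contracting mode, links of label 1 or 2 may be cut. In storing mode, $\mathsf S$-nodes may be *marked*. In either mode, links may be *seeded*, that is, discarded and replaced by two $\mathsf F$-signals.

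2. In storing mode, an $\mathsf A$-node attached to exactly one signal, of type $\mathsf C$ or $\mathsf F$, receives it and changes type. Apart from this case, in either mode, every node that is marked or attached to a signal is declared *spent*.

3. A spent node is *clean* if it has exactly one trigger (a signal or a mark) and none of its links leads to a spent node, itself included.
   * A clean node receives its signal, or is released if it is marked. In contracting mode, a resulting $\mathsf W$-node is suppressed at once and a resulting $\mathsf S$-node is released at once. Outgoing signals cross their links and wait for the next step.
   * Every other spent node is discarded, together with its signals and links. An $\mathsf F$-signal is attached to each port that this vacates at an unspent node.

A step is *idle* if all probabilities in part 1 are zero. A *schedule* is a finite sequence of contracting steps followed by a finite sequence of storing steps. Between contracting steps, all nodes have type $\mathsf A$.

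The algorithm earns **profit** as follows:

* $+1$ when an $\mathsf A$-node receives $\mathsf U$;
* $-1$ when an $\mathsf S$-node receives $\mathsf C$;
* $-1$ in the basic version, and $-2$ in the independent version, when an $\mathsf S$-node receives $\mathsf U$.

**Lemma 2.** *There is an absolute constant $c_0$ with the following property. Run a schedule on $G$ and then discard all remaining objects. If the total profit is $\Pi$ and there are $\mathcal E$ faults, then*
$$\gamma(G)\le(n-\Pi+c_0\mathcal E)/3 .$$
*In the independent version, the same bound holds for $i(G)$.*

*Proof.* Call an edge *faulty* if it carries a discarded signal or is the first or last edge of a discarded link. There are $O(\mathcal E)$ faulty edges. A vertex incident with none of them is completely processed by the rules. It joins $D$, receives $\mathsf C$, or sends a $\mathsf U$ that is received. In each case it is dominated.

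Give $\mathsf U,\mathsf C,\mathsf F$ the charges $1,-1,0$. For such a vertex $v$, the table shows that
$$1-3\cdot\mathbf 1_{v\in D}+(\text{charge received})-(\text{charge sent})$$
equals the profit earned at $v$. Here, in the independent version, the term $-3$ for a sender that joins $D$ is counted at the $\mathsf S$-node that made it join. Summing gives $n-3|D|=\Pi+O(\mathcal E)$. Adding the $O(\mathcal E)$ undominated vertices to $D$ proves the first claim.

Now consider a non-faulty edge in the independent version. Suppose first that a cut was made at this edge. One of its ends is the first inner vertex of the cut link. That vertex sent a $\mathsf U$ which, in the same step, was received by an $\mathsf A$-node or discarded. So it is not in $D$.

Otherwise the edge carried exactly one signal. The sender of an $\mathsf F$ is not in $D$, the receiver of a $\mathsf C$ is not in $D$, and exactly one of the sender and receiver of a $\mathsf U$ is in $D$.

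Thus every edge inside $D$ is faulty. Remove the ends of these edges from $D$ and extend the rest to a maximal independent set. This adds $O(\mathcal E)$ vertices. ∎

We call profit minus $c_0$ times the number of faults the *value* of a run.

## 3. Reduction to differential equations

Run a fixed schedule on the pairing model. That is, take $n$ nodes of type $\mathsf A$ and $3n/2$ links without inner vertices, and attach ports to ends by a uniformly random bijection.

To perform a step, make the choices in part 1, reveal the ports attached to signals, and then reveal the ends attached to the remaining ports of spent nodes. This determines the step. The unrevealed ports and ends are exactly those present after the step, since new signals and links inherit the unrevealed ends of old links. Hence, conditional on the history, the remaining bijection is uniform.

The *density* of a type is its number of objects divided by $n$. Let $y\in\mathbb R^6$ list the node and link densities, and let the row vector $s\in\mathbb R^3$ list the signal densities.

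The effect of one step on an object depends only on the objects a bounded number of attachments away. As $n\to\infty$, this neighbourhood converges to a branching tree in which partner types are chosen in proportion to their numbers of ports or ends. The neighbourhoods of two random objects are asymptotically independent. By induction and Chebyshev's inequality, the densities and the value per vertex converge to deterministic limits, in probability and in mean. While the node density is positive, one step acts on these limits by a smooth map. From now on we work with the limits.

Call a pair $(y,\Lambda)$ **reachable** if, for every $\eta>0$, some schedule ends with node and link densities within $\eta$ of $y$, signal density below $\eta$, and value per vertex at least $\Lambda-\eta$. The set of reachable pairs is closed. When working in contracting mode, we allow only contracting steps in this definition.

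**Lemma 3.** *Suppose $(0,\Lambda)$ is reachable and $\Lambda'<\Lambda$. Then $\gamma(G)\le(1-\Lambda')n/3$ for all cubic graphs of sufficiently large girth, and a.a.s. for random cubic graphs. In the independent version, the same holds for $i(G)$.*

*Proof.* Choose a schedule whose limiting value per vertex, including the final discarding, exceeds $\Lambda'$. Share each fault equally among the vertices at which the discarded object is located or attached.

The maximum length of a link at most doubles in a step. So the contribution of a vertex to the value is bounded, and is determined by a ball of bounded radius and the random choices in that ball. Its expectation is the same for every vertex whose ball is a tree. In the pairing model the expected number of other vertices is $o(n)$, so this common expectation exceeds $\Lambda'$.

In a graph of sufficiently large girth all these balls are trees. In a random cubic graph, a.a.s. all but $o(n)$ are. In either case some run has value at least $\Lambda'n$, and Lemma 2 applies. ∎

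Fix a mode. Suppose a single signal meets a node chosen in proportion to its ports, and the other links of that node have independent labels in the proportions given by $y$. Let $M(y)$ be the $3\times3$ matrix of expected numbers of signals produced, with rows indexed by the incoming type. Call $y$ **subcritical** if its node density is positive and $M(y)$ has spectral radius less than 1.

Suppose some types are cut or released at positive rates, measured in density per unit time and depending smoothly on $y$. Let $\sigma$ be the vector of rates at which this directly produces signals. The total *flux* $\varphi=(u,v,f)$ of signals $\mathsf U,\mathsf C,\mathsf F$ is defined by
$$\varphi=\sigma+\varphi M(y).\tag{1}$$
Let $V(y)$ be the expected rate of change of $y$, and $\pi(y)$ the expected rate of profit, obtained by adding the separate effects of these cuts, releases and signals.

**Lemma 4.** *Let $(y_0,\Lambda)$ be reachable.*

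*(a) Let a solution of $y'=V(y)$ on a compact interval lead from $y_0$ to $y_1$. Suppose it is subcritical throughout, and the types being cut or released have positive density throughout. Then $(y_1,\Lambda+\int\pi)$ is reachable.*

*(b) Let $y_0$ be subcritical and $\delta>0$ small. Starting from $y_0$, seed each link with probability $\delta$ and then perform idle steps. The densities converge to some $y_\delta=y_0+O(\delta)$, and $(y_\delta,\Lambda-O(\delta))$ is reachable. Any node or link type that has positive density during this process has positive density in $y_\delta$.*

*Proof.* An unclean node requires two triggers close together. So an idle step replaces $s$ by $sM(y)+O(|s|^2)$ and creates faults of density $O(|s|^2)$. Up to an error $O(|s|^2)$, it changes $y$ and the profit by the sum of the expected effects of the individual signals.

At a subcritical point, choose a norm in which $M(y)$ is a strict contraction. If initially $|s|=O(\varepsilon)$ with $\varepsilon$ small, then during idle steps $s$ decays geometrically and $y$ moves by $O(\varepsilon)$. The signal densities over all these steps therefore sum to
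$$s(I-M(y))^{-1}+O(\varepsilon^2).$$
These estimates are uniform on compact sets of subcritical points. They prove (b). For its last assertion, note that an idle step removes only an $O(|s|)$ fraction of each node or link type.

For (a), choose a schedule that reaches $(y_0,\Lambda)$ to within $\varepsilon^2$, and continue in rounds. A round starts with a step that cuts or marks each relevant object with probability $\varepsilon$ times the prescribed rate divided by the density of its type. It continues with idle steps until $|s|\le\varepsilon^2$. All these quantities are deterministic, so this defines a schedule.

A round changes $y$ by $\varepsilon V(y)+O(\varepsilon^2)$ and the value by $\varepsilon\pi(y)+O(\varepsilon^2)$. This is Euler's method, and after $O(1/\varepsilon)$ rounds its error is $O(\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4. The contracting stages

Let $\nu$ be the node density, so that the link density is $3\nu/2$. Let $e=(a,b,c)$ be the proportions of labels $0,1,2$. Cut links of labels 1 and 2 at rates $k_1$ and $k_2$. Equation (1) reads
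$$u=k_1+2k_2+2cu+2bv,\qquad v=2au+2cv,\qquad f=k_1+2bu+2av .$$
The spectral radius of $M$ is $2c+2\sqrt{ab}$. Put
$$d=1-2c,\qquad \Delta=d^2-4ab .$$
The state is subcritical when $d,\Delta>0$. For $0\le h\le\Delta$, a solution normalised by $u+v+f=1$ is
$$(u,v,f,k_1,k_2)=\frac1N\Big(d,\;2a,\;2bd+4a^2+h,\;h,\;\frac{\Delta-h}2\Big),\tag{2}$$
where $N=d+2a+2bd+4a^2+h$. Note that $2f=1+2k_1+2k_2$.

Each signal uses up one node and two links. Each $\mathsf F$-signal also creates a link, whose label has distribution
$$e^*=(b^2+2ac,\;a^2+2bc,\;c^2+2ab).$$
Thus $\nu$ decreases at rate 1, and $\frac32\nu e$ changes at rate $-2e+fe^*-(0,k_1,k_2)$. With a dot denoting differentiation in $\tau=-\frac13\ln\nu$, we obtain
$$\dot e=2fe^*-e-2(0,k_1,k_2).\tag{3}$$
The profit is $\int u\,(-d\nu)$.

### 4.1 Stage I

Start from $\nu=1$ and $e=(1,0,0)$. Take $h=\Delta a/(a+4b)$, so that $k_2=2bk_1/a$. Consider the curve
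$$e=(1,t,t^2)/T,\qquad T=1+t+t^2.$$
On this curve,
$$e^*-e=(1-t)\frac{de}{dt},\qquad (k_1+k_2)e-(0,k_1,k_2)=-k_1T\frac{de}{dt}.$$
So the solution of (3) follows the curve, with
$$\dot t=1-t-6k_1t^2,\qquad (k_1,u)=\frac{(1-3t+t^2,\;\;1+5t+3t^2-4t^3)}{8+24t-4t^2-4t^3}.$$
Stage I ends at $t=0.032$. It is subcritical throughout.

The endpoint is reachable with the stated profit, although $b=c=0$ at the start. To see this, seed twice using Lemma 4(b). The first seeding creates links of label 1 and the second creates links of label 2. The vector field (3) is smooth near $(1,0,0)$, so the solution from the seeded state converges to the one above as $\delta\to0$.

Along the seeded solution, $b$ and $c$ stay positive. Near the start, $(f,k_1)$ is close to $(5/8,1/8)$. Hence $\dot b>0$ there, and $\dot c=4b(fa-k_1/a)>0$ whenever $c=0<b$. Away from the start, positivity follows from the convergence. Now apply Lemma 4(a) and let $\delta\to0$.

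For $0\le t\le0.032$ we have
$$\nu\ge(1-1.001t)^3,\qquad u\ge0.125+0.24t.\tag{4}$$
The first inequality holds because $k_1\le1/8$, which gives
$$\frac{d\tau}{dt}\le\frac1{1-t-0.75t^2}\le\frac{1.001}{1-1.001t}.$$
The second is equivalent to $t(0.08-2.26t-2.54t^2+0.96t^3)\ge0$.

### 4.2 Stage II

Now cut only links of label 2, so $h=0$. Continue until $\Delta=0$. Use the coordinates
$$T=\frac1{a^2+ab+b^2},\qquad t=bT,\qquad \xi=aT,\qquad \alpha=1-\xi .$$
Then $T=\xi^2+\xi t+t^2$. These coordinates agree with those of Stage I, where $\alpha=0$.

Let $\omega$ be a primitive cube root of unity and put $\zeta=a\omega+b\omega^2+c$. Write $\psi=2f=1+\Delta/N$. Equation (3) gives $\dot\zeta=\psi\zeta^2-\zeta-(\psi-1)$. Consequently
$$\chi=\frac1{1-\zeta}=\xi\,\frac{1-\omega^2}3+t\,\frac{1-\omega}3$$
satisfies $\dot\chi=\psi-(2\psi-1)\chi$. The two coefficients on the right are linearly independent over $\mathbb R$ and sum to 1. So $\xi$ and $t$ each satisfy this same equation.

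Put $\beta=\alpha(2-t+\alpha)$, $Q_0=7-t-t^2$ and $E_0=8-13t+7t^2-t^3$. Substituting $d=2(a+b)-1$ gives
$$K:=\Delta T=1-3t+t^2+\beta,\qquad Q:=NT=Q_0-\beta,$$
and therefore
$$u=\frac{1+t-t^2+\alpha(t-\alpha)}Q,\qquad \dot t=1-t+\frac KQ(1-2t),\qquad \dot\alpha=-\alpha+\frac KQ(1-2\alpha).\tag{5}$$
Taking $t$ as the independent variable, we get
$$\frac{d\alpha}{dt}=\frac RE,\qquad \frac{d\tau}{dt}=\frac QE,\qquad \alpha(0.032)=0,\tag{6}$$
where
$$E=E_0-t\beta,\qquad R=1-3t+t^2-\alpha(7-6t+t^2)-\alpha^2(1-t+\alpha).$$
We study (6) on the whole interval $0.032\le t\le0.4$. There $E$ and $Q$ are positive whenever $|\alpha|\le0.05$. All decimals in the polynomial identities below are exact.

**Lemma 5.** *Let $q=0.128t-0.13t^2-0.12t^3$. On $[0.032,0.4]$,*
$$q-0.0046\le\alpha\le q-0.0029,\qquad 0\le\alpha\le0.0209,\qquad c>0 .$$

*Proof.* On this interval, $0.0039\le q\le0.0238$ and $-0.0336\le q'\le0.128$. The first two bounds on $\alpha$ hold at $t=0.032$. We show that the solution cannot cross either bounding curve.

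On a curve $\alpha=q-\eta$ we have
$$R-q'E=P_0+\eta(7-6t+t^2)+\rho,\qquad \rho=q't\beta-\alpha^2(1-t+\alpha),$$
where
$$P_0=-0.024-0.152t+1.282t^2-2.8t^3+1.67t^4-0.24t^5 .$$

*Lower curve, $\eta=0.0046$.* Here $-0.0007\le\alpha\le0.0192$, $|\alpha|\le0.08t$ and $|\beta|\le2|\alpha|$. Hence $q'\beta\ge-0.0013$ and $\alpha^2\le0.0016t$, so $\rho\ge-0.003t$. With $\theta=t-0.1$,
$$R-q'E\ge0.0001706-0.00272\theta+\theta^2\big(0.5444-2.156\theta+1.55\theta^2-0.24\theta^3\big).$$
The bracket is decreasing and exceeds $0.03$ at $\theta=0.3$. The quadratic $0.0001706-0.00272\theta+0.03\theta^2$ has negative discriminant. Hence $R-q'E>0$.

*Upper curve, $\eta=0.0029$.* Here $0\le\beta\le0.042$ and $tq'\le0.016$, so $\rho\le0.0007$. With $\theta=t-0.3$,
$$R-q'E\le-0.0008352+0.01618\theta-\theta^2\big(0.3981+1.012\theta-1.31\theta^2+0.24\theta^3\big).$$
The bracket is increasing and positive on $[-0.268,0.1]$. The right side is therefore negative for $\theta\le0$. For $\theta\ge0$, replace the bracket by $0.3981$; the resulting quadratic has negative discriminant. Hence $R-q'E<0$.

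This proves the first two bounds, and also $\alpha\le0.0209$. At $\alpha=0$ we have $R>0$ for $t\le0.38$, and the lower curve is positive for $t\ge0.38$. So $\alpha\ge0$.

Finally, on the line $\alpha=0.12(t-0.032)$,
$$R-0.12E\le0.04-1.44t+0.16t^2+0.12t^3<0 .$$
Thus $\alpha\le0.12(t-0.032)$, and
$$cT=t^2-\alpha(1+t-\alpha)\ge0.894t^2-0.1171t+0.00385>0,$$
again by the discriminant. ∎

**Lemma 6.** *Along the solution, $K$ has a first zero $t_*$. The values at this point satisfy*
$$0.3952<t_*<0.3967,\qquad 0.0182\le\alpha_*\le0.02,\qquad t_*-2\alpha_*\le0.36,\qquad \nu_*\le\tfrac14 .$$

*Proof.* In the relevant range, $K(t,\alpha)$ decreases in $t$ and increases in $\alpha$. Since $\alpha\ge0$, it is positive for $t\le0.38$. Lemma 5 gives $\alpha\ge0.0182$ on $[0.38,0.3967]$ and $\alpha\le0.02$ on $[0.3952,0.3967]$. The first two claims now follow from
$$K(0.3952,0.0182)>0>K(0.3967,0.02).$$
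The third follows because $K(0.36+2\alpha,\alpha)=0.0496-2.92\alpha+3\alpha^2$ is negative on $[0.0182,0.02]$.

In Stage II we have $0\le K\le1.042-2.6t$ and $Q\ge7(1-2t)$. By (5), $\dot t\le1.15-1.37t$. This inequality also holds in Stage I. Hence
$$\tau_*\ge\frac1{1.37}\ln\frac{1.15}{1.15-1.37\cdot0.3952}>0.464>\frac{\ln4}3 ,$$
which gives $\nu_*\le1/4$. ∎

For $t<t_*$ the state is subcritical and $c>0$. By Lemma 4(a) and closedness, the state at $t_*$ is reachable with value $\int u\,(-d\nu)$, the integral being over both stages.

**Lemma 7.** *Put*
$$r(t)=0.9962-0.877t-0.23t^2,\qquad \ell(t)=0.1423+0.173t-0.1064t^2 .$$
*Throughout Stage II, $\nu\ge r(t)^3$ and $u\ge\ell(t)$.*

*Proof.* The first inequality holds at $t=0.032$ by (4). Since $\beta\ge0$ and $tQ_0\le E_0$, we have $d\tau/dt=Q/E\le Q_0/E_0$. So it suffices to show $Q_0/E_0\le-r'/r$. Indeed,
$$\begin{aligned}
-r'E_0-rQ_0&=0.0426-0.5858t+1.8882t^2+1.236t^3-0.69t^4\\
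&\ge0.0426-0.5858t+1.8882t^2+0.96t^3\\
&=0.96\,t(t-0.14)^2+\big(0.0426-0.604616t+2.157t^2\big),
\end{aligned}$$
and the last quadratic has negative discriminant.

For the second inequality, (5) gives
$$Q(u-\ell)=1+t-t^2-\ell Q_0+\alpha\big(t+(2-t)\ell-(1-\ell)\alpha\big).$$
By Lemma 5, $\alpha\ge0$ and $(1-\ell)\alpha\le0.018$. So the last term is at least $(q-0.0046)\big(t+(2-t)\ell-0.018\big)$. Expanding,
$$\begin{aligned}
Q(u-\ell)\ge{}&0.00267364-0.04011222t+0.18129028t^2-0.17174484t^3\\
&-0.1870708t^4+0.032464t^5-0.012768t^6 .
\end{aligned}$$
The last two terms sum to at least $0.027t^5$. After this replacement, each coefficient is at least the corresponding coefficient of
$$(t-0.15)^2\big(0.1174-0.2261t-0.179t^2+0.027t^3\big).$$
The cubic factor is decreasing on $[0,0.4]$ and positive at $0.4$. Hence $u\ge\ell$. ∎

## 5. Stage III: storing dominated vertices

Switch to storing mode and release $\mathsf S$-nodes. No links are created, and whether a link is used up in a step does not depend on its label. So the label proportions $(a,b,c)$ keep their values at $t_*$, also during seeding. Put
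$$\kappa=t_*-\alpha_*,\qquad \lambda=1-2t_*+\alpha_* .$$
Lemma 6 gives
$$0.375\le\kappa\le0.379,\qquad \kappa-\alpha_*\le0.36,\qquad 0.2248\le\lambda\le0.23 .\tag{7}$$

Let $x,p,z$ be the proportions of ports belonging to $\mathsf A$-, $\mathsf W$- and $\mathsf S$-nodes. Thus $x+p+z=1$, and initially $x=1$. To treat both versions together, set
$$\mu=x\quad\text{(basic version)},\qquad \mu=x-z\quad\text{(independent version)}.$$

### 5.1 The flow

Normalise $u+v+f=1$. Signals then also enter links at total rate 1. Type $\mathsf U$ enters at rate $pf$, type $\mathsf C$ at rate $(1+\mu)u$, and the rest have type $\mathsf F$. Therefore
$$u=b+(a-b)pf-(b-c)(1+\mu)u,$$
$$f=a-(a-c)pf-(a-b)(1+\mu)u .$$
Since $K=0$, we have $T=4\kappa$ and $(b-c)(a-c)+(a-b)^2=1/4$. Also $(a^2-bc)T=1-t_*$ and $(b^2-ac)T=\alpha_*$. Solving the two linear equations gives
$$u=\frac{t_*+(1-t_*)p}{H},\qquad f=\frac{1+\alpha_*\mu}{H},\tag{8}$$
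where
$$H=2(1+\alpha_*\mu)+p(1+\kappa\mu)-\lambda(1-p-\mu).$$

We check that, for $x>0$, this flux comes from a positive release rate and the state is subcritical. By (7) and $|\mu|\le1$, we have $H>0$ and
$$Hv=\kappa+(\lambda+\alpha_*)\mu+(\lambda+t_*+\kappa\mu)p>0 .$$
Also $0<u<f$, because $|\mu|\le1-p$ and $\alpha_*<1-t_*$. In particular $u<1/2$.

Received signals produce new ones at total rate $2xu+1-x$. A release produces two signals, so the required release rate is $x(\frac12-u)>0$. All three labels are present, so every coordinate of $\sigma$ is positive. By (1), $\varphi M<\varphi$ coordinatewise. As $\varphi$ is positive, $M$ has spectral radius less than 1.

Let $P$ be the port density. One port is used when a signal is sent and one when it is received, so $P$ changes at rate $-2$. The density $xP/3$ of $\mathsf A$-nodes changes at rate $-x$. The density $pP/2$ of $\mathsf W$-nodes changes at rate $xf-p$. It follows that $P$ is proportional to $x^2$ and that $dp/dx=-2f$. By (8),
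$$\frac{dz}{dp}=\frac{p(1+\kappa\mu)-\lambda(1-p-\mu)}{2(1+\alpha_*\mu)} .\tag{9}$$

To apply Lemma 4(a) we also need $z>0$. Seed twice. The first seeding creates $\mathsf W$-nodes. In the second, an $\mathsf F$ at a $\mathsf W$-node can lead to a $\mathsf U$ at an $\mathsf A$-node and then to a $\mathsf C$ at an $\mathsf A$-node. This gives $p,z>0$. The right side of (9) is positive when $z=0<p$, so $z$ stays positive.

Follow the flow until $x$ is arbitrarily small, and let the seeding probability tend to zero. The equation $dp/dx=-2f$ is smooth up to both $x=1$ and $x=0$. So the solutions converge to the one starting at $(x,p,z)=(1,0,0)$, which has $z\ge0$ and $P=3\nu_*x^2$.

In both versions the expected profit per signal is $\mu u-z(1-f)$. The density of signals received as $x$ decreases is $-dP/2=-3\nu_*x\,dx$. By closedness, $(0,\Lambda)$ is reachable, where
$$\Lambda=\int_{\text{Stages I, II}}u\,(-d\nu)+\nu_*J,\qquad J=\int_0^1 3x\big(\mu u-z(1-f)\big)\,dx .\tag{10}$$

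### 5.2 The profit

**Lemma 8.** *In the basic version $J\ge0.19399$. In the independent version $J\ge0.178$.*

*Proof.* Use $p$ as the variable, and let $p_1\le1$ be its value at $x=0$. Put $w=u/(2f)$, so $0<w<1/2$. We have $dx/dp=-1/(2f)$ and
$$3xz\Big(\frac{dx}{dp}+\frac12\Big)=\frac{d}{dp}\Big(\frac32x^2(1-p)-x^3\Big)+\frac32(1-p)x .$$
Hence
$$J=-\frac12+\int_0^{p_1}\Big(3wx\mu+\frac32(1-p)x\Big)\,dp .\tag{11}$$

*A lower bound on $x$.* Since $\mu\le x$, (7) gives
$$\frac{1+\kappa\mu}{1+\alpha_*\mu}\le\frac{1+\kappa x}{1+\alpha_*x}\le1+0.36x .$$
Also $1-p-\mu\ge z\ge0$ and $\lambda/2.04\ge0.11$. So (9) implies
$$\frac{dz}{dp}\le\frac p2+0.18px-0.11z=0.68p-0.18p^2-(0.11+0.18p)z .$$
Let $Z=0.343p^2-0.082p^3$. On $[0,1]$,
$$\begin{aligned}
Z'+(0.11+0.18p)Z-0.68p+0.18p^2&=p\,(0.006-0.02827p+0.05272p^2-0.01476p^3)\\
&\ge p\,(0.006-0.029p+0.037p^2)\ge0 .
\end{aligned}$$
Therefore $z\le Z$, that is, $x\ge X:=1-p-Z$. Since $X>0$ on $[0,0.8]$, we have $p_1>0.8$.

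*Bounds on $w$.* By (8), Lemma 6 and $-1\le\mu\le1-p$,
$$0.1934+0.303p\le\frac{0.3952+0.6048p}{2.04-0.04p}\le w\le0.203+0.308p .$$
The first inequality is equivalent to $0.000664-0.005584p+0.01212p^2\ge0$, and this quadratic has negative discriminant.

*Integration.* Integrating polynomials over $[0,0.8]$ gives the following values, each to within $10^{-7}$.

| integrand | $X^2$ | $pX^2$ | $(1-p)X$ | $XZ$ | $pXZ$ |
|---|---|---|---|---|---|
| integral | 0.2953354 | 0.0629565 | 0.3102740 | 0.0149386 | 0.0072571 |

In the basic version, the integrand of (11) is nonnegative and, for fixed $w$, increasing in $x$. Hence
$$J\ge-\frac12+\int_0^{0.8}\Big(3(0.1934+0.303p)X^2+\frac32(1-p)X\Big)dp>0.19399 .$$

In the independent version $\mu=2x-(1-p)$, so the integrand equals $6wx^2+3(\frac12-w)(1-p)x$. This is again nonnegative and increasing in $x$. Its value at $x=X$ is $3wX^2+\frac32(1-p)X-3wXZ$. Hence
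$$J\ge0.19399-3\int_0^{0.8}(0.203+0.308p)XZ\,dp>0.19399-0.0159>0.178 .\qquad∎$$

## 6. Proof of Theorem 1

Define a nondecreasing function on $[0,t_*]$ by
$$L(t)=\begin{cases}0.125+0.24t,&0\le t<0.032,\\ \ell(t),&0.032\le t\le0.394,\\ \ell(0.394),&t>0.394.\end{cases}$$
Its final value satisfies $L(t_*)<0.19395$. By (4) and Lemma 7, $u\ge L$ in Stages I and II. Integrating (10) by parts gives
$$\Lambda\ge L(0)+\int_0^{t_*}\nu\,dL+\nu_*\big(J-L(t_*)\big).$$

The integral has three contributions: Stage I, the jump of $L$ at $0.032$, and Stage II. By (4) and Lemma 7, they are at least
$$0.24\int_0^{0.032}(1-1.001t)^3\,dt>0.007318,$$
$$0.967968^3\,\big(\ell(0.032)-0.13268\big)>0.013646,$$
$$\int_{0.032}^{0.394}r(t)^3\,(0.173-0.2128t)\,dt>0.026062 .$$
Adding $L(0)=0.125$ gives
$$\Lambda>0.17202+\nu_*(J-0.19395).$$

In the basic version, Lemma 8 gives $\Lambda>0.172$. By Lemma 3,
$$\gamma(G)\le\frac{1-0.172}{3}\,n=0.276\,n .$$

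In the independent version, Lemmas 6 and 8 give $\Lambda>0.17202-0.016/4>0.168$. By Lemma 3,
$$i(G)\le\frac{1-0.168}{3}\,n<0.2774\,n .$$

Both bounds hold for all cubic graphs of sufficiently large girth, and a.a.s. for random cubic graphs. ∎
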